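\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Note}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\msr}{\operatorname{msr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\half}{\frac12}
\newcommand{\proof}{\par\noindent{\bf Proof: }}
\newcommand{\QED}{\quad\rule{4pt}{8pt}\par}

\title{Almost Orthogonal Vectors, the Theta Function and Forbidden Bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study {\em orthonormal representations} of graphs, in which non-adjacent
vertices are assigned orthogonal unit vectors. Balla, Letzter and Sudakov showed
that the largest value of $\vartheta(\bar G)$ over $K_{3,s}$-free graphs $G$ of
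order $n$ lies between $n^{1/3}$ and $n^{5/12}$, up to constants. We close this
gap: for every fixed $s\ge 3$ the answer is $\Theta(n^{1/3})$. We also prove that
every orthonormal representation of such a graph has dimension $\Omega(n/s)$,
which is tight (Theorem \ref{k3s}).\\
Both results come from one estimate for graphs with sparse neighborhoods
(Theorem \ref{moments}). It improves the known upper bound for $K_{t,s}$-free
graphs for every $t\ge3$ (Theorem \ref{kts}), and it applies to other forbidden
graphs, such as even wheels and the cube (Theorem \ref{general}). We also find
the correct dependence on $s$ for $K_{2,s}$ (Theorem \ref{k2s}).\\
Finally, the bound on the dimension survives one negative eigenvalue. As a
consequence, a set in $\R^d$ whose graph of non-unit distances is $K_{3,s}$-free
has $O(sd)$ points, and this is tight as well (Theorem \ref{euclid}).
\end{abstract}

{\em Keywords:} Orthonormal Representation, Theta Function, Minimum Semidefinite
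Rank, Eigenvalues, Bipartite Graphs, Unit Distances.

\section{Introduction}
Consider $n$ unit vectors, any three of which include an orthogonal pair.
Lov\'asz asked how long their sum can be, and Erd\H{o}s asked how small the
dimension can be. The answers are $\Theta(n^{2/3})$, by Konyagin \cite{Kon} and
Alon \cite{Alon}, and $\lceil n/2\rceil$, by Rosenfeld \cite{Ros}. The hypothesis
says that the graph of non-orthogonal pairs has no triangle. Balla, Letzter and
Sudakov \cite{BLS} studied both questions with the triangle replaced by an
arbitrary graph $H$. The first question then concerns $\lambda(n,H)$, the largest
possible eigenvalue of the Gram matrix, and the second concerns $\rho(n,H)$, its
smallest possible rank.

Their methods give tight bounds mainly when $H$ becomes a tree after the deletion
of a vertex. The smallest complete bipartite graph outside this class is
$K_{3,3}$, and there they left the order of $\lambda(n,H)$ open, between $n^{1/3}$
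and $n^{5/12}$. Balla \cite{Balla} later showed that very large bicliques behave
quite differently: as $t$ grows, $\lambda(n,K_{t,t})$ is $n^{1-o(1)}$ and
$\rho(n,K_{t,t})$ is $n^{o(1)}$. We show that $K_{3,s}$ behaves like the triangle
in both questions.

Our starting point is the lower bound of Bilu and Linial \cite{BL} on the
sphericity of a graph. They encode a configuration of points by a symmetric
matrix with unit diagonal. The rank of such a matrix is large once the sum of the
squares of its entries is small. They bound this sum by pairing the configuration
with an explicit positive semidefinite matrix, a solution of a dual program, whose
positivity rests on a one-sided bound on the eigenvalues of the graph. We follow
the same plan. Here the graph itself has no useful spectral property, so we build
the dual solution from the unknown Gram matrix $I+A$. It is $(A-\theta I)^2$, and
the pairing bounds the squares of the entries by the total weight of the
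triangles.

In section \ref{reps} we list the known bounds and define the graphs with sparse
neighborhoods to which the method applies. In section \ref{third} we estimate the
weight of the triangles in such a graph. This is the main new step. The estimate
holds for arbitrary weights and loses no logarithmic factor, which is what a
linear bound on the rank requires. In section \ref{apps} we determine the order
of $\lambda(n,K_{3,s})$ and of $\rho(n,K_{3,s})$, and treat other forbidden graphs.
For $K_{t,s}$ with $t\ge4$ we improve the upper bound on $\lambda$, but do not
close the gap.

In section \ref{unit} we turn to the matrix of \cite{BL} itself, whose entries are
$1-\|x-y\|^2$. It may have one negative eigenvalue, which can be very large. We
overcome this by rescaling the matrix, and obtain linear bounds for point sets
with many unit distances.

Several ingredients have been used before. The inequality between rank and trace
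is classical, and is also the tool of \cite{BLS}. Traces of cubes appear in the
triangle-free problems, see \cite{Kon,Ros,Pol}. The critical density for us is
$m^{3/2}$ edges on $m$ vertices of a neighborhood, and the same density is
critical in the work of Glock, Janzer and Sudakov \cite{GJS} on maximum cuts of
unweighted graphs (see also \cite{AKS05}). Matrix scaling was used to prove rank
bounds by Barak, Dvir, Wigderson and Yehudayoff \cite{BDWY}.

\section{Orthonormal Representations}\label{reps}
\subsection{Definitions}
An {\em orthonormal representation} of a graph $G$ assigns a unit vector $f(v)$ to
each vertex $v$, so that distinct non-adjacent vertices get orthogonal vectors.
Its Gram matrix has the form $M=I+A$, where $A$ is a {\em weighting} of $G$: a
real symmetric matrix with $A_{uv}=0$ unless $uv$ is an edge. For a weighting $A$
we write
\[ r_v=\Big(\sum_u A_{uv}^2\Big)^{1/2}. \]
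The {\em minimum semidefinite rank} $\msr(G)$ is the least rank of such a matrix
$M$. The maximum of the largest eigenvalue $\lambda_1(M)$ is the Lov\'asz function
$\vartheta(\bar G)$ of the complement \cite{Lov}. Following \cite{BLS}, put
\[ \lambda(n,H)=\max_G\vartheta(\bar G),\qquad \rho(n,H)=\min_G\msr(G), \]
where $G$ ranges over the $n$-vertex graphs with no subgraph isomorphic to $H$.
The largest number of edges in such a graph is $\ex(n,H)$.

We denote the set of neighbors of $v$ by $\Gamma(v)$. For sets of vertices $U,W$,
which may intersect, $e(U,W)$ is the number of adjacent ordered pairs in
$U\times W$. We write $x_+=\max(x,0)$. Implied constants are absolute, unless a
subscript shows what they depend on.

\subsection{Known Bounds}
The following are the earlier results closest to ours. Our proofs use only the
lower bounds on $\lambda$, to show tightness.

\begin{theorem}\label{list}
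\begin{enumerate}
\item $\rho(n,K_3)=\lceil n/2\rceil$ \cite{Ros}, and
$\lambda(n,K_3)=\Theta(n^{1/3})$ \cite{Kon,Alon}.
\item Let $H$ be connected, and suppose that deleting some vertex of $H$ leaves a
tree on $h$ vertices. Then $\rho(n,H)=\lceil n/h\rceil$. If also
$\ex(n,H)=O_H(n^{1+\alpha})$ with $0<\alpha\le1$, then
$\lambda(n,H)=O_{H,\alpha}(n^{\alpha/2})$ \cite{BLS}.
\item For $s\ge2$ and $n$ large,
$\Omega(s^{1/4}n^{1/4})\le\lambda(n,K_{2,s})\le O(s^{3/4}n^{1/4})$ \cite{BLS}.
\item For $s\ge t\ge3$,
$\lambda(n,K_{t,s})=O_{t,s}\big(n^{1-2/t+1/(t2^{t-1})}\big)$ \cite{BLS}.
\item For $t\ge3$ and $s>(t-1)!$,
$\lambda(n,K_{t,s})=\Omega_t\big(n^{(1-1/t)/2}\big)$ \cite{BLS}.
\end{enumerate}
\end{theorem}

As in \cite{BL,BLS}, we bound ranks by the next lemma. It is the Cauchy--Schwarz
inequality for the nonzero eigenvalues.

\begin{lemma}\label{trace}
Every real symmetric matrix $M$ satisfies $(\tr M)^2\le\rank(M)\cdot\tr M^2$.
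\end{lemma}

\subsection{Graphs with Sparse Neighborhoods}
\begin{definition}
Let $\kappa\ge1$ and $\half\le a<1$. A graph is {\em $(\kappa,a)$-sparse} if, for
every vertex $v$ and all $U,W\subseteq\Gamma(v)$,
\[ e(U,W)\le\kappa\big(|U|\,|W|^a+|W|\big). \]
\end{definition}
This property passes to subgraphs. The next two lemmas supply examples. The first
is the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{lemma}\label{kst}
Let $G$ be a $K_{t,s}$-free graph of order $n$, where $t\ge2$. Then
\[ \sum_v(\deg v-t+1)_+^t\le sn^t. \]
If $t\ge3$, then $G$ is $(\kappa,1-\frac1{t-1})$-sparse with
$\kappa=\max(s^{1/(t-1)},t-2)$.
\end{lemma}
\proof
A vertex $v$ is a common neighbor of at least $(\deg v-t+1)_+^t$ ordered
$t$-tuples of distinct vertices. Each tuple has fewer than $s$ common neighbors,
and the first claim follows.

Now let $U,W\subseteq\Gamma(v)$, and let $d_w$ be the number of neighbors of $w$
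in $U$. Any $t-1$ vertices of $U$ have fewer than $s$ common neighbors in $W$,
since $v$ can be added to them. The same count gives
\[ \sum_{w\in W}(d_w-t+2)_+^{t-1}\le s|U|^{t-1}. \]
By H\"older's inequality,
$e(U,W)\le s^{1/(t-1)}|U|\,|W|^{1-1/(t-1)}+(t-2)|W|$.
\QED

\begin{definition}
A bipartite graph is {\em thin} if, on one of its sides, all vertices but at most
one have degree at most $2$. A graph is {\em admissible} if deleting one of its
vertices leaves a thin graph.
\end{definition}
For example, $K_{3,s}$, $K_{1,2,s}$, the wheels with an even rim and the
$3$-dimensional cube $Q_3$ are admissible. The next lemma is an unbalanced form of
a theorem of F\"uredi \cite{Fur}. The proof is the standard one, compare
\cite{AKS03}.

\begin{lemma}\label{thin}
Let $F$ be a thin graph on $h\ge2$ vertices. In an $F$-free graph, all sets $U,W$
satisfy $e(U,W)\le h(|U|\,|W|^{1/2}+|W|)$. Consequently, if deleting a vertex of
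$H$ leaves $F$, then every $H$-free graph is $(h,\half)$-sparse.
\end{lemma}
\proof
Call a pair of vertices {\em rich} if it has at least $h$ common neighbors, and
{\em poor} otherwise. Let $X,Y$ be the sides of $F$, where $Y$ is the side with
the degree condition.

We claim that no neighborhood $\Gamma(w)$ contains $h$ vertices all of whose pairs
are rich. Otherwise, map $X$ injectively into these $h$ vertices, and map the
exceptional vertex of $Y$, if there is one, to $w$. The neighbors of any other
vertex of $Y$ are mapped into a rich pair, so that vertex can be sent to a common
neighbor not used so far. This gives a copy of $F$.

Let $d_w=|\Gamma(w)\cap U|$. By the claim and Tur\'an's theorem,
$\Gamma(w)\cap U$ contains at least $(d_w-h)_+^2/(2h)$ poor pairs. Each poor pair
is counted for fewer than $h$ vertices $w$, so
$\sum_{w\in W}(d_w-h)_+^2\le h^2|U|^2$. The inequality follows by Cauchy--Schwarz.
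For the last statement, every neighborhood in an $H$-free graph is $F$-free.
\QED

\section{The Third Moment}\label{third}
\subsection{Upper Bound on the Weight of Triangles}
\begin{lemma}\label{triangles}
Every weighting $A$ of a $(\kappa,a)$-sparse graph satisfies
\[ |\tr A^3|\le 84\kappa\sum_v(1+\deg v)^{a-1/2}\,r_v^3. \]
\end{lemma}
\proof
Define the weight of a triangle $uvw$ as $|A_{uv}A_{vw}A_{wu}|$. Then $|\tr A^3|$
is at most $6$ times the total weight of the triangles. In each triangle choose an
edge on which $|A|$ is smallest, and charge the triangle to the opposite vertex.
It suffices to show that a vertex $v$ of degree $D\ge1$ is charged at most
$14\kappa D^{a-1/2}r_v^3$.

Number the neighbors of $v$ as $1,\ldots,D$, so that the numbers $b_i=|A_{vi}|$
are non-increasing. If the triangle $vij$ is charged to $v$ and $i<j$, then
$|A_{ij}|\le b_j$. Hence its weight is at most $b_ib_j^2$.

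For $0\le p\le\log_2D$ put
\[ I_p=\{i\le D: 2^p\le i<2^{p+1}\},\qquad x_p=2^{p/2}\,b_{2^p}. \]
Since $b$ is non-increasing, $x_p\le r_v$. Also, for $p\ge1$, the number $x_p^2$ is
at most twice the sum of $b_i^2$ over $2^{p-1}<i\le2^p$. Therefore
\begin{equation}\label{dyadic}
\sum_p x_p^2\le 2r_v^2.
\end{equation}
Fix $p\le q$. There are at most $\kappa(2^{p+aq}+2^q)$ edges $ij$ with $i\in I_p$
and $j\in I_q$, and for each of them $b_ib_j^2\le2^{-p/2-q}x_px_q^2$. So the
corresponding triangles charge $v$ at most
\[
\kappa\,x_px_q^2\big(2^{(p-q)/2}\,2^{(a-1/2)q}+2^{-p/2}\big)
\le\kappa D^{a-1/2}\,r_v\,x_q^2\big(2^{(p-q)/2}+2^{-p/2}\big).
\]
The sum of the last bracket over $0\le p\le q$ is less than
$2/(1-2^{-1/2})<7$. Summing over $q$ and using (\ref{dyadic}) completes the proof.
\QED

\subsection{Lower Bound on Rank}
The dual solution now gives an inequality in the opposite direction, with a higher
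power of $r_v$.

\begin{lemma}\label{dual}
If $A$ is a weighting and $I+A$ is positive semidefinite, then
$\tr A^3\ge\sum_v(r_v^4-r_v^2)$.
\end{lemma}
\proof
For every real $\theta$, the matrix
\begin{equation}\label{poly}
(I+A)(A-\theta I)^2=A^3+(1-2\theta)A^2+(\theta^2-2\theta)A+\theta^2I
\end{equation}
is positive semidefinite. Its diagonal entry at $v$ is
$(A^3)_{vv}+(1-2\theta)r_v^2+\theta^2$. Taking $\theta=r_v^2$ gives
$(A^3)_{vv}\ge r_v^4-r_v^2$. Now sum over $v$.
\QED

\begin{theorem}\label{moments}
Let $G$ be a $(\kappa,a)$-sparse graph of order $n$, and put
\[ \sigma=\frac1n\sum_v(1+\deg v)^{4a-2}. \]
The Gram matrix $M$ of any orthonormal representation of $G$ satisfies
\[ \tr M^2=O(\kappa^2\sigma^{1/2}n),\qquad \tr M^3=O(\kappa^4\sigma n). \]
Consequently $\msr(G)=\Omega\big(n/(\kappa^2\sigma^{1/2})\big)$ and
$\vartheta(\bar G)=O\big((\kappa^4\sigma n)^{1/3}\big)$.
\end{theorem}
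In the main case $a=\half$ we have $\sigma=1$, so the degrees play no role.
\proof
Write $M=I+A$ and $c_v=84\kappa(1+\deg v)^{a-1/2}$. Note that $c_v\ge1$. By Lemmas
\ref{triangles} and \ref{dual},
\[ \sum_v r_v^4\le\sum_v\big(r_v^2+c_vr_v^3\big). \]
For $r,c\ge0$ we have $r^2\le\frac14r^4+1$ and $cr^3\le\frac14r^4+64c^4$. (For the
latter, consider the cases $r\ge4c$ and $r<4c$.) Hence
\[ \sum_v r_v^4\le2n+128\sum_vc_v^4=O(\kappa^4\sigma n). \]
By Cauchy--Schwarz, $\tr M^2=n+\sum_vr_v^2=O(\kappa^2\sigma^{1/2}n)$. Using Lemma
\ref{triangles} and the same two elementary inequalities,
\[ \tr M^3=n+3\sum_vr_v^2+\tr A^3\le n+\sum_v\big(3r_v^2+c_vr_v^3\big)
=O(\kappa^4\sigma n). \]
The bound on the rank follows from Lemma \ref{trace}, since $\tr M=n$. The
eigenvalues of $M$ are non-negative, so $\lambda_1(M)^3\le\tr M^3$.
\QED

\section{Forbidden Subgraphs}\label{apps}
\subsection{$K_{3,s}$-free Graphs}
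\begin{theorem}\label{k3s}
Let $s\ge3$. Then
\[ \Omega(n^{1/3})\le\lambda(n,K_{3,s})\le O(s^{2/3}n^{1/3}),\qquad
\Omega(n/s)\le\rho(n,K_{3,s})\le\Big\lceil\frac n{s+2}\Big\rceil. \]
In particular, $\lambda(n,K_{3,s})=\Theta(n^{1/3})$ for every fixed $s\ge3$.
\end{theorem}
\proof
By Lemma \ref{kst}, a $K_{3,s}$-free graph is $(\sqrt s,\half)$-sparse. Theorem
\ref{moments} gives the upper bound on $\lambda$ and the lower bound on $\rho$. The
lower bound on $\lambda$ is the case $t=3$ of Theorem \ref{list}(5).

Finally, a disjoint union of $\lceil n/(s+2)\rceil$ cliques, each of order at most
$s+2$, is $K_{3,s}$-free. It is represented by assigning one vector of an
orthonormal basis to each clique.
\QED

\subsection{$K_{t,s}$-free Graphs}
For general $t$ we remove the term $1/(t2^{t-1})$ from the exponent in Theorem
\ref{list}(4).

\begin{theorem}\label{kts}
For $s\ge t\ge3$,
\[ \lambda(n,K_{t,s})=O_{t,s}(n^{1-2/t}),\qquad
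\rho(n,K_{t,s})=\Omega_{t,s}(n^{3/t}). \]
\end{theorem}
\proof
By Lemma \ref{kst}, Theorem \ref{moments} applies with $a=1-\frac1{t-1}$ and
$\kappa=O_{t,s}(1)$. The same lemma shows that the average of $(1+\deg v)^t$ is
$O_{t,s}(n^{t-1})$. The exponent $4a-2=\frac{2(t-3)}{t-1}$ lies between $0$ and $t$,
so by concavity
\[ \sigma=O_{t,s}\big(n^{(4a-2)(t-1)/t}\big)=O_{t,s}\big(n^{2-6/t}\big). \]
Substitute this in Theorem \ref{moments}.
\QED

\begin{note}
The same two exponents were proved for $K_t$-free graphs, by Alon and Kahale
\cite{AK} and in \cite{BLS} respectively. Those results do not apply here, since a
$K_{t,s}$-free graph may contain cliques of order $t+s-1$.
\end{note}

\subsection{Other Graphs}
If $H$ has few edges, one can improve on $n^{1/3}$. The next lemma turns bounds on
all principal submatrices into a bound on the largest eigenvalue.

\begin{lemma}\label{levels}
Let $M$ be the Gram matrix of vectors $f(1),\ldots,f(n)$, and let $g$ be a
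non-decreasing function. Suppose that $\sum_{i,j\in S}|M_{ij}|\le|S|\,g(|S|)$ for
every non-empty $S\subseteq[n]$. Then
$\lambda_1(M)\le2\sum_{0\le p\le\log_2n}g(2^p)$.
\end{lemma}
\proof
Let $z$ be a unit vector, with the indices ordered so that $|z_i|$ is
non-increasing. Put $I_p=\{i\le n:2^p\le i<2^{p+1}\}$ and $y_p=2^{p/2}|z_{2^p}|$. As
in (\ref{dyadic}), $\sum_py_p^2\le2$. By the hypothesis,
\[ \Big\|\sum_{i\in I_p}z_if(i)\Big\|^2\le z_{2^p}^2\sum_{i,j\in I_p}|M_{ij}|
\le y_p^2\,g(2^p). \]
The triangle inequality and Cauchy--Schwarz now give
\[ z^TMz\le\Big(\sum_py_p\sqrt{g(2^p)}\Big)^2\le2\sum_pg(2^p), \]
as required.
\QED

\begin{theorem}\label{general}
Let $H$ be an admissible graph on at least three vertices, with at least one edge.
\begin{enumerate}
\item $\rho(n,H)=\Omega_H(n)$ and $\lambda(n,H)=O_H(n^{1/3})$.
\item If $H$ contains $K_3$ or $K_{3,3}$, then $\lambda(n,H)=\Theta_H(n^{1/3})$.
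\item If $\ex(n,H)=O_H(n^{1+\alpha})$ with $0<\alpha\le1$, then
$\lambda(n,H)=O_{H,\alpha}(n^{\alpha/2})$.
\end{enumerate}
\end{theorem}
\proof
The first part follows from Lemma \ref{thin} and Theorem \ref{moments}. The second
then follows from Theorem \ref{list}(1) and (5).

For the third, let $M$ be the Gram matrix of a representation of an $H$-free graph,
and let $S$ be a set of $m$ vertices. Applying Theorem \ref{moments} to the subgraph
induced on $S$ gives $\sum_{i,j\in S}M_{ij}^2=O_H(m)$. Only $O_H(m^{1+\alpha})$ of
these entries are nonzero, so $\sum_{i,j\in S}|M_{ij}|=O_H(m^{1+\alpha/2})$. Now use
Lemma \ref{levels}.
\QED

For instance, $\lambda(n,H)=\Theta_H(n^{1/3})$ for every wheel $H$ with an even rim.
Erd\H{o}s and Simonovits \cite{ES} proved that $\ex(n,Q_3)=O(n^{8/5})$, and
therefore $\lambda(n,Q_3)=O(n^{3/10})$.

\subsection{$K_{2,s}$-free Graphs}
A variant of the dual solution shows that the lower bound in Theorem \ref{list}(3)
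has the right dependence on $s$.

\begin{theorem}\label{k2s}
For $s,n\ge2$ we have $\lambda(n,K_{2,s})=O\big((sn)^{1/4}+s^3\log n\big)$. Hence
$\lambda(n,K_{2,s})=\Theta\big((sn)^{1/4}\big)$ once $n$ is large in terms of $s$.
\end{theorem}
\proof
Let $I+A$ be the Gram matrix of a representation of a $K_{2,s}$-free graph on $m$
vertices. Each neighborhood induces a graph of maximum degree less than $s$, so it
splits into $s$ independent sets. Bessel's inequality gives $r_v^2\le s$, as in
\cite{BLS}.

Put $\eta=1/(2s^2)$, and let $B$ be obtained from $A$ by replacing with $0$ all
entries of absolute value greater than $\eta$. Then
\begin{equation}\label{heavy}
\sum_{u,w}|A_{uw}-B_{uw}|\le\eta^{-1}\tr A^2\le2s^3m.
\end{equation}
We pair $I+A$ with $(I-B)^2$. Since $\tr A=\tr B=0$ and $\tr AB=\tr B^2$, we get
\[ 0\le\tr\big((I+A)(I-B)^2\big)=m-\tr B^2+\tr B^3+\tr\big((A-B)B^2\big). \]
Each neighborhood has maximum degree less than $s$, so
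$|\tr B^3|\le\eta s\tr B^2\le\half\tr B^2$. Off the diagonal, the entries of $B^2$
are at most $s\eta^2$ in absolute value. By (\ref{heavy}), the last term is
therefore at most $2s^4\eta^2m=m/2$. It follows that $\tr B^2\le3m$.

By Lemma \ref{kst}, $B$ has at most $m+\sqrt s\,m^{3/2}$ nonzero entries. Hence
$\sum|B_{uw}|=O(s^{1/4}m^{5/4})$. Together with (\ref{heavy}), this shows that the
absolute values of the entries of $I+A$ sum to $m\cdot O\big((sm)^{1/4}+s^3\big)$.
Apply this to all induced subgraphs of a $K_{2,s}$-free graph of order $n$, and use
Lemma \ref{levels}.
\QED

\section{Unit Distances and One Negative Eigenvalue}\label{unit}
For a finite set $X\subset\R^d$, let $G_X$ be the graph on $X$ in which two points
are adjacent if their distance is {\em not} $1$. When $G_X$ is triangle-free, $X$ is
called {\em almost-equidistant}. Kupavskii, Mustafa and Swanepoel \cite{KMS} proved
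that then $|X|=O(d^{4/3})$, and Polyanskii \cite{Pol} gave a proof by eigenvalues.

Following \cite{BL}, consider the matrix
\[ M_{xy}=1-\|x-y\|^2=2\langle x,y\rangle+\big(\tfrac12-\|x\|^2\big)
+\big(\tfrac12-\|y\|^2\big). \]
It equals $I+A$ for a weighting $A$ of $G_X$, and its rank is at most $d+2$. It is
positive semidefinite on the vectors with coordinate sum zero, so it has at most one
negative eigenvalue.

\subsection{Lower Bound on Rank}
The negative eigenvalue can be arbitrarily large, and so can the numbers $r_v$. We
first scale down the long rows.

\begin{lemma}\label{scaling}
Let $A$ be a weighting and let $R>0$. There are numbers $0<y_v\le1$ such that
$\sum_uy_uy_vA_{uv}^2\le R^2$ for every $v$, with equality whenever $y_v<1$.
\end{lemma}
\proof
On the set where $0<y_v\le1$ for all $v$, consider
\[ \Phi(y)=R^2\sum_v\log y_v-\half\sum_{u,v}y_uy_vA_{uv}^2. \]
It tends to $-\infty$ when a coordinate tends to $0$, so it attains a maximum. At
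that point the derivative $R^2/y_v-\sum_uy_uA_{uv}^2$ is non-negative, and it
vanishes if $y_v<1$.
\QED

\begin{theorem}\label{lorentz}
Let $A$ be a weighting of a $(\kappa,\half)$-sparse graph with $m$ vertices and
maximum degree at most $\Delta$. If $I+A$ has at most one negative eigenvalue, then
\[ \rank(I+A)=\Omega\Big(\frac m{\kappa^2+\Delta^3/m^2}\Big). \]
\end{theorem}
\proof
Put $R=2000\max(\kappa,\Delta^{3/2}/m)$. We show that the rank is at least
$m/(2R^2)$. This is trivial if $R^2>m$, so assume that $R^2\le m$.

Take $y$ from Lemma \ref{scaling}, let $D$ be the diagonal matrix with entries
$\sqrt{y_v}$, and let $B=DAD$. Every row of $B$ has Euclidean norm at most $R$. The
matrix
\[ I+B=D(I+A)D+(I-D^2) \]
has at most one negative eigenvalue, because $I-D^2$ is positive semidefinite. The
absolute values in each row of $B$ sum to at most $\Lambda=R\sqrt\Delta$. Thus all
eigenvalues of $B$ are at least $-\Lambda$, and all but at most one are at least $-1$.

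Put $\theta=R^2/20$, and take the trace in (\ref{poly}) with $B$ in place of $A$.
Only the exceptional eigenvalue can contribute a negative amount, so
\[ \tr B^3+(1-2\theta)\tr B^2+m\theta^2\ge-\Lambda(\Lambda+\theta)^2. \]
By Lemma \ref{triangles}, $\tr B^3\le84\kappa R\tr B^2$. Since
$1\le\kappa\le R/2000$, we have $1+84\kappa R\le\theta$. Therefore
\[ \theta\tr B^2\le m\theta^2+2\Lambda^3+2\Lambda\theta^2. \]
By the choice of $R$, we have $\Lambda^3=R^3\Delta^{3/2}\le R^4m/2000$. This gives
$2\Lambda^3\le m\theta^2$, and also $\Lambda\le m$, since $R^2\le m$. We conclude that
\[ \tr B^2\le4\theta m=R^2m/5. \]
Each vertex with $y_v<1$ contributes $R^2$ to $\tr B^2$. So the set $T=\{v:y_v=1\}$
has at least $4m/5$ elements. On $T\times T$ the matrices $A$ and $B$ agree. Lemma
\ref{trace}, applied to this principal submatrix of $I+A$, shows that its rank is at
least $|T|/(1+R^2)\ge m/(2R^2)$.
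\QED

\subsection{Sets with Many Unit Distances}
\begin{theorem}\label{euclid}
Let $X\subset\R^d$ be a finite set.
\begin{enumerate}
\item If $G_X$ is $K_{3,s}$-free, then $|X|=O(sd)$. For $d\ge2$ this is tight.
\item If $G_X$ is $H$-free, where $H$ is as in Theorem \ref{general}, then
$|X|=O_H(d^{4/3})$. If also $\ex(n,H)=O_H(n^{5/3})$, then $|X|=O_H(d)$.
\end{enumerate}
\end{theorem}
\proof
Let $n=|X|$. In the first part, Lemma \ref{kst} shows that $G_X$ is
$(\sqrt s,\half)$-sparse, and that at least $n/2$ points have degree at most
$\Delta=2+(2sn^2)^{1/3}$. Apply Theorem \ref{lorentz} to these points. Since
$\Delta^3=O(sn^2)$, we get $d+2=\Omega(n/s)$.

For tightness, take $\lfloor d/2\rfloor$ mutually orthogonal planes through the
origin, and in each of them $s+2$ points of norm $1/\sqrt2$. Points in different
planes are at distance $1$, so every component of $G_X$ has at most $s+2$ vertices.

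In the second part, $G_X$ is $(O_H(1),\half)$-sparse by Lemma \ref{thin}. Suppose
first that it has $O_H(n^{5/3})$ edges. Then at least half of the points have degree
$O_H(n^{2/3})$, and Theorem \ref{lorentz} gives $n=O_H(d)$.

In general, Lemma \ref{thin} shows that each neighborhood $\Gamma(v)$ spans
$O_H(|\Gamma(v)|^{3/2})$ edges. So the case just proved applies to the point set
$\Gamma(v)$, and all degrees in $G_X$ are $O_H(d)$. Theorem \ref{lorentz}, applied to
all of $X$, now gives $n=O_H(d+d^4/n^2)$. Hence $n=O_H(d^{4/3})$.
\QED

\begin{note}
The triangle is admissible, so the second part contains the bound of \cite{KMS}. It
does not improve that bound.
\end{note}

\section{Conclusion and Open Problems}
The order of $\lambda(n,K_{t,s})$ in $n$ is now known for $t\le3$. For $t=4$ and
$s\ge7$ it lies between $n^{3/8}$ and $n^{1/2}$, and we do not know which of these, if
either, is correct. If $\tr M^2=O_s(n)$ held for the Gram matrices of $K_{4,s}$-free
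graphs, then the proof of Theorem \ref{general}(3) would give $n^{3/8}$.

We have seen that $\rho(n,K_{t,s})$ is linear in $n$ for $t\le3$, whereas by
\cite{Balla} it is sublinear when $t$ and $s$ are large. Where does the change occur?
Our argument stops at $t=4$, because neighborhoods may then have more than $m^{3/2}$
edges on $m$ vertices.

For $K_{3,s}$, we have determined the dependence of $\rho$ on $s$ up to a constant
factor, but not that of $\lambda$. Is the factor $s^{2/3}$ in Theorem \ref{k3s}
necessary?

Finally, it remains open whether almost-equidistant sets have $O(d)$ points. By
Theorem \ref{lorentz}, if such a set has $n\gg d$ points, then most of its points must
be at non-unit distance from many more than $n^{2/3}$ others.

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon. Explicit Ramsey graphs and orthonormal labelings.
{\em Electron. J. Combin.} 1 (1994), R12.

\bibitem{AK} N. Alon and N. Kahale. Approximating the independence number via the
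$\vartheta$-function. {\em Math. Programming} 80 (1998), 253--264.

\bibitem{AKS03} N. Alon, M. Krivelevich and B. Sudakov. Tur\'an numbers of bipartite
graphs and related Ramsey-type questions. {\em Combin. Probab. Comput.} 12 (2003),
477--494.

\bibitem{AKS05} N. Alon, M. Krivelevich and B. Sudakov. MaxCut in $H$-free graphs.
{\em Combin. Probab. Comput.} 14 (2005), 629--647.

\bibitem{Balla} I. Balla. Orthonormal representations, vector chromatic number, and
extension complexity. arXiv:2310.17482.

\bibitem{BLS} I. Balla, S. Letzter and B. Sudakov. Orthonormal representations of
$H$-free graphs. {\em Discrete Comput. Geom.} 64 (2020), 654--670. arXiv:1905.01539.

\bibitem{BDWY} B. Barak, Z. Dvir, A. Wigderson and A. Yehudayoff. Rank bounds for
design matrices with applications to combinatorial geometry and locally correctable
codes. {\em Proc. 43rd STOC} (2011), 519--528.

\bibitem{BL} Y. Bilu and N. Linial. Monotone maps, sphericity and bounded second
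eigenvalue. {\em J. Combin. Theory Ser. B} 95 (2005), 283--299.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits. Some extremal problems in graph theory.
In {\em Combinatorial Theory and its Applications I}, North-Holland, 1970, 377--390.

\bibitem{Fur} Z. F\"uredi. On a Tur\'an type problem of Erd\H{o}s.
{\em Combinatorica} 11 (1991), 75--79.

\bibitem{GJS} S. Glock, O. Janzer and B. Sudakov. New results for MaxCut in $H$-free
graphs. {\em J. London Math. Soc.} 108 (2023), 441--481.

\bibitem{Kon} S. V. Konyagin. Systems of vectors in Euclidean space and an extremal
problem for polynomials. {\em Mat. Zametki} 29 (1981), 63--74.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an. On a problem of
K. Zarankiewicz. {\em Colloq. Math.} 3 (1954), 50--57.

\bibitem{KMS} A. Kupavskii, N. H. Mustafa and K. J. Swanepoel. Bounding the size of an
almost-equidistant set in Euclidean space. {\em Combin. Probab. Comput.} 28 (2019),
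280--286.

\bibitem{Lov} L. Lov\'asz. On the Shannon capacity of a graph.
{\em IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{Pol} A. Polyanskii. On almost-equidistant sets II.
{\em Electron. J. Combin.} 26 (2019), P2.14.

\bibitem{Ros} M. Rosenfeld. Almost orthogonal lines in $E^d$.
{\em DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} 4 (1991), 489--492.
\end{thebibliography}

\end{document}
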